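\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{question*}{Questions}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title[Cohomologically trivial automorphisms: the non-cyclic case]
{On the cohomologically trivial automorphisms of surfaces of general type:
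the non-cyclic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group $\Aut_\ZZ(S)$ of automorphisms of a minimal surface of
general type $S$ which act trivially on integral cohomology. Catanese and
Frapporti asked how large this group can be; in the examples recorded so far
its order is at most $2$. We show that it is $(\ZZ/3\ZZ)^2$ for the Kulikov
surfaces, and $(\ZZ/2\ZZ)^2$ for the Burniat surfaces with $K^2\geq 3$.

Our main result is that, leaving aside the fake quadrics, these two are the
only non-cyclic groups which occur. Outside that class, the maximal order in
the non-cyclic case is therefore exactly $9$. Moreover, a regular surface with
$b_2\geq 3$ and non-cyclic $\Aut_\ZZ(S)$ has $p_g=0$, and its quotient is a
weak del Pezzo surface of degree $K_S^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

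Let $S$ be a minimal complex surface of general type. Its automorphism group is
finite, and contains two normal subgroups defined in terms of topology:
\begin{enumerate}
\item[(i)] the group $\Aut_\QQ(S)$ of {\bf numerically trivial} automorphisms,
which is the kernel of the action on $H^*(S,\QQ)$;
\item[(ii)] the smaller group $\Aut_\ZZ(S)$ of {\bf cohomologically trivial}
automorphisms, which is the kernel of the action on $H^*(S,\ZZ)$.
\end{enumerate}

Their study goes back to Peters \cite{Pet79}, and Cai \cite{Cai04} proved that
their orders are bounded by an absolute constant. For the larger group there
are many results. One has $|\Aut_\QQ(S)|\leq 4$ if $S$ is irregular
(\cite{CLZ13}, \cite{CL18}) or if $\chi(\sO_S)>188$ (\cite{Cai04}), while
Catanese and Frapporti \cite{CF26} found a surface with $|\Aut_\QQ(S)|=192$.

Much less is known about $\Aut_\ZZ(S)$. The first question of \cite{CF26} asks
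for the maximum of its order. The examples of general type discussed there have
order $2$. As the authors point out, no minimal non-ruled surface, of any
Kodaira dimension, was known for which $\Aut_\ZZ(S)$ is finite of order at least
$4$. The order $2$ occurs for Enriques surfaces \cite{MN84}, and the orders $2$
and $3$ for properly elliptic surfaces \cite{CLS24}.

In this paper we show that such surfaces exist, and we answer the question of
Catanese and Frapporti for non-cyclic groups, with the exception of one
numerical class of surfaces. This is the class of the {\bf fake quadrics}, that
is, of the minimal surfaces of general type with $p_g=q=0$ and $K^2=8$.

\subsection{Main ideas and tools}

We apply Smith theory to a subgroup $H$ of prime order $p$ of $\Aut_\ZZ(S)$,
in order to restrict the action of the normalizer of $H$ on the fixed locus
$S^H$.

This follows the approach of Edmonds \cite{Edm89} and McCooey \cite{McC02} to
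group actions on $4$-manifolds. McCooey proved that, if $H_1=0$ and $b_2\geq 3$,
then a homologically trivial finite group is abelian of rank at most $2$.
Hambleton and Pamuk \cite{HP22} obtained bounds for the rank in the presence of
$H_1$. Arguments of this kind cannot bound the order on their own, as the toric
surfaces show.

Three further points enter here. Firstly, we use integral coefficients and allow
arbitrary torsion. Then $(\gamma-1)^2$ vanishes on $H^1(S^H,\FF_p)$ for each
$\gamma\in\Aut_\ZZ(S)$ centralizing $H$. Secondly, a parity argument with the
index theorem shows that such a $\gamma$, as soon as it fixes one point of
$S^H$, fixes all its isolated points. Thirdly, if $H$ lies in a subgroup
$(\ZZ/p\ZZ)^2$, then the positivity of $K_S$ forces $S^H$ to contain a curve of
positive genus. On this curve the first two conditions leave very little room.

\subsection{Main results}

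\begin{theorem}[The possible groups]\label{thm:groups}
Let $S$ be a minimal surface of general type which is not a fake quadric. Then
$\Aut_\ZZ(S)$ is cyclic, or isomorphic to $(\ZZ/2\ZZ)^2$ or to $(\ZZ/3\ZZ)^2$.
\end{theorem}

The analogous statement for $\Aut_\QQ(S)$ would require different methods, since
our proof uses the action on the torsion throughout. For regular surfaces with
$b_2\geq 3$ we can also describe the quotient.

\begin{theorem}[The quotient surface]\label{thm:quotient}
Let $S$ be a minimal surface of general type with $q(S)=0$ and $b_2(S)\geq 3$.
Suppose that $\Aut_\ZZ(S)\cong(\ZZ/p\ZZ)^2$, and set $Y=S/\Aut_\ZZ(S)$. Then:
\begin{enumerate}
\item[(i)] $p_g(S)=0$;
\item[(ii)] $Y$ is smooth, $-K_Y$ is nef and big, and $K_Y^2=K_S^2$;
\item[(iii)] the branch divisor of $S\to Y$ belongs to $|-3K_Y|$ if $p=2$, and
to $|-2K_Y|$ if $p=3$.
\end{enumerate}
In particular, $\Aut_\ZZ(S)$ is cyclic for every minimal surface of general
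type with $q=0$ and $p_g>0$.
\end{theorem}

Both groups do occur, and on classical surfaces.

\begin{theorem}[Existence]\label{thm:examples}
\
\begin{enumerate}
\item[(i)] If $S$ is a Kulikov surface, then $\Aut_\ZZ(S)\cong(\ZZ/3\ZZ)^2$.
\item[(ii)] If $S$ is a Burniat surface with $3\leq K_S^2\leq 6$, then
$\Aut_\ZZ(S)\cong(\ZZ/2\ZZ)^2$.
\end{enumerate}
\end{theorem}

To verify cohomological triviality we generate the Picard group by invariant
divisors, as is done for elliptic surfaces in \cite{CLS24}. For the Burniat
surfaces with $K^2=6$ and for the Kulikov surfaces, such a description of the
Picard group appears in the work of Alexeev--Orlov \cite{AO13} and of Coughlan
\cite{Cou15} on exceptional collections. Its consequence for $\Aut_\ZZ(S)$ seems
to have gone unnoticed. We derive it from a short index computation; that the
group is no larger is a consequence of Theorem \ref{thm:groups}.

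Thus the maximum asked for in \cite{CF26} is at least $9$, and it can exceed $9$
only for a cyclic group or for a fake quadric. We do not settle these two cases.

\begin{question*}
(i) Can a cohomologically trivial automorphism of a surface of general type have
order greater than $9$?

(ii) Does Theorem \ref{thm:groups} hold for all fake quadrics? It does for those
isogenous to a product of unmixed type, where $|\Aut_\ZZ(S)|\leq 2$ by
\cite{CF26}.
\end{question*}

\subsection{Organization of the paper}

Section \ref{s:prel} collects the fixed point formulae and some facts about
curves. Section \ref{s:prime} treats subgroups of prime order and excludes the
quaternion group. In Section \ref{s:rank2} we study subgroups $(\ZZ/p\ZZ)^2$ and
show that they are self-normalizing. The three theorems are then proved in
Sections \ref{s:groups}, \ref{s:quotient} and \ref{s:examples}.

\begin{convention}
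We work over $\CC$. Cohomology has integral coefficients unless others are
indicated, $e(X)$ is the topological Euler number of $X$, and $p,\ell$ are prime
numbers.
\end{convention}

\section{Notation and preliminaries}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:rank2}, $S$ is a minimal surface of general
type with $q(S)=0$, and
\[
G=\Aut_\ZZ(S),\qquad \Lambda=H^2(S)/\Tors,\qquad e=e(S)=2+b_2(S).
\]
The lattice $\Lambda$ is unimodular, and we write $\tau$ for its signature.
Since $q(S)=0$, we have $H^1(S)=0$, and $\Pic(S)$ injects into $H^2(S)$.

\subsection{Fixed point formulae}

Let $1\neq g\in G$. Its fixed locus $S^g$ is a disjoint union of points and
smooth curves. The topological Lefschetz formula gives
\begin{equation}\label{eq:lefschetz}
e(S^g)=e>0;
\end{equation}
in particular $S^g$ is not empty. We need two cases of the $G$-signature theorem
\cite{AS68}. If $g$ is an involution, then
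\begin{equation}\label{eq:sign2}
\tau=\sum_{R\subset S^g}R^2,
\end{equation}
where $R$ runs through the curves in $S^g$. If $S^g$ is finite, and $g$ acts on
$T_xS$ with rotation angles $\alpha_x,\beta_x$, then
\begin{equation}\label{eq:signiso}
\tau=-\sum_{x\in S^g}\cot\frac{\alpha_x}{2}\,\cot\frac{\beta_x}{2}.
\end{equation}

\subsection{Equivariant cohomology}

We refer to \cite{AP93} for this material. For a subgroup $A\subset G$, the Borel
spectral sequence
\begin{equation}\label{eq:borel}
E_2^{i,j}=H^i(A,H^j(S))\ \Longrightarrow\ H^{i+j}_A(S)
\end{equation}
has trivial coefficient modules, and its row $j=1$ vanishes. Hence there is an
exact sequence
\begin{equation}\label{eq:low}
0\to H^2(A,\ZZ)\to H^2_A(S)\to H^2(S)\to H^3(A,\ZZ).
\end{equation}
If $A$ has a fixed point, restriction to this point splits the first map, and
the last map is zero.

The equivariant first Chern class identifies $H^2_A(S)$ with the group of
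$A$-equivariant $C^\infty$ complex line bundles on $S$ (\cite{HY76}). We write
$\int\colon H^k_A(S)\to H^{k-4}(A,\ZZ)$ for integration over $S$. A fixed point
$x$ has a class $[x]\in H^4_A(S)$, which satisfies $\int [x]\,c=c|_x$ for every
$c\in H^*_A(S)$.

\subsection{Automorphisms of curves}

\begin{lemma}\label{lem:curve}
Let $\delta$ be an automorphism of order $p$ of a smooth projective curve $R$,
with $k\geq 1$ fixed points.
\begin{enumerate}
\item[(i)] We have $k\geq 2$. Hence $e(R)-k\leq 0$, with equality if and only if
$R\cong\PP^1$.
\item[(ii)] If $g(R)>0$, then $(\delta-1)^{p-2}\neq 0$ on $H^1(R,\FF_p)$.
\item[(iii)] If $p=2$ and $\delta$ acts trivially on $H^1(R,\FF_2)$, then
$R/\langle\delta\rangle\cong\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The local monodromies of $f\colon R\to R/\langle\delta\rangle$ are nonzero
elements of $\ZZ/p\ZZ$ with sum zero. On $\PP^1$ there are exactly two fixed
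points.

(ii) If $\delta$ acted trivially on $H^1(R)$, we would have $k=e(R)\leq 0$. So
$B=H^1(R)/H^1(R)^\delta$ is a nonzero torsion free $\ZZ[\zeta_p]$-module. Then
$B/pB$ is a quotient of $H^1(R,\FF_p)$ which is nonzero and free over
$\FF_p[\delta]/(\delta-1)^{p-1}$.

(iii) As $f$ is ramified, $f^*$ is injective on $H^1(-,\FF_2)$. By duality the
transfer $f_*$ is surjective. Since $f^*f_*=1+\delta=0$, the quotient curve has
genus zero.
\end{proof}

\section{Subgroups of prime order}\label{s:prime}

Let $H\subset G$ have order $p$, and put $F=S^H$. We have
$H^*(H,\ZZ)=\ZZ[u]/(pu)$ with $\deg u=2$.

Since $H$ acts freely on $S\setminus F$, the restriction $H^k_H(S)\to H^k_H(F)$
is an isomorphism for $k\geq 5$. As $H^*(F)$ is torsion free, the K\"unneth
formula yields
\begin{equation}\label{eq:M}
\begin{split}
M'&:=H^5_H(S)\cong u^2H^1(F,\FF_p),\\
M&:=H^6_H(S)\cong u^3H^0(F,\FF_p)\oplus u^2H^2(F,\FF_p).
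\end{split}
\end{equation}
For an isolated point $x$ of $F$, the class $u[x]\in M$ restricts to a nonzero
multiple of $u^3$ at $x$, and to zero on the other components of $F$.

On the other hand, \eqref{eq:borel} provides filtrations. Since $H^i(H,\ZZ)=0$
for odd $i$, the only graded pieces of $M'$ are $E_\infty^{3,2}$ and
$E_\infty^{2,3}$. For $M$ we obtain
\begin{equation}\label{eq:filtration}
0\subset M_0\subset M_2\subset M_3\subset M,\quad\text{with graded pieces }\
E_\infty^{6,0},\ E_\infty^{4,2},\ E_\infty^{3,3},\ E_\infty^{2,4}.
\end{equation}
The first and the last of these have dimension at most one over $\FF_p$. We have
$E_2^{4,2}=u^2\otimes H^2(S)$, and $H^2_H(S)\to H^2(S)$ is onto. Also, for any
$x_0\in F$, the class $[x_0]$ maps to a generator of $H^4(S)$. Therefore
\begin{equation}\label{eq:M2}
M_2=u^2H^2_H(S),\qquad M=M_3+\FF_p\,u[x_0].
\end{equation}
The normalizer of $H$ in $G$ acts compatibly on all these groups. On the
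$E_2$-page it acts only through its action on $H$.

\subsection{The centralizer}

\begin{proposition}\label{prop:centralizer}
Suppose that $\gamma\in G$ centralizes $H$.
\begin{enumerate}
\item[(i)] The action of $\gamma$ on $H^*(F,\FF_p)$ is unipotent, and
$(\gamma-1)^2=0$ on $H^1(F,\FF_p)$.
\item[(ii)] If $\gamma$ fixes some point of $F$, then it fixes every isolated
point of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $\gamma$ acts trivially on the $E_2$-page, hence on the graded pieces
of $M$ and $M'$. As $M'$ has only two of them, the assertion follows from
\eqref{eq:M}.

(ii) Let $x_0\in F$ be fixed by $\gamma$. Restriction to $x_0$ splits
\eqref{eq:low} in a $\gamma$-equivariant way, so $\gamma$ acts trivially on
$H^2_H(S)$. By \eqref{eq:M2}, it acts trivially on $M_2$, and
\[
(\gamma-1)M=(\gamma-1)M_3\subset M_2.
\]
Assume that $x$ is an isolated point of $F$ with $y:=\gamma(x)\neq x$. Then
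$u[x]-u[y]$ lies in $M_2$, hence is $\gamma$-invariant:
\[
u[x]-2u[y]+u[\gamma(y)]=0.
\]
The classes $u[z]$ of distinct isolated points are linearly independent. So
$\gamma(y)=x$ and $p=2$.

By \eqref{eq:M2} there is now a class $c\in H^2_H(S)$ with
\begin{equation}\label{eq:c}
u^2c=u[x]+u[y].
\end{equation}
Let $h$ be the generator of $H$. Restricting \eqref{eq:c} to the points of $F$,
we see that $h$ acts on the line bundle corresponding to $c$ by $-1$ over $x$
and $y$, and by $+1$ over the rest of $F$.

Multiply \eqref{eq:c} by any $c'\in H^2_H(S)$ and integrate. Since $c'$ is
$\gamma$-invariant, we get
\[
u^2\int cc'=u\,(c'|_x+c'|_y)=0.
\]
Thus the image of $c$ in $\Lambda$ has even intersection with every class, and
by unimodularity it is divisible by $2$. Subtracting from $c$ twice a suitable
element of $H^2_H(S)$ does not affect the signs. We obtain an $H$-equivariant
line bundle $\xi$ such that $c_1(\xi)\in H^2(S)$ is a torsion class, and such
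that $h$ acts by $-1$ exactly over the two points $x,y$ of $F$.

Finally, compare the equivariant indices $I(\xi)$ and $I(\sO_S)$ of the
Dolbeault operator with coefficients in $\xi$ and in the trivial bundle. These
are virtual representations of $H$, and they have the same dimension because
$c_1(\xi)$ is torsion. For the same reason, in the fixed point formula of
\cite{AS68} for the trace of $h$, the contributions of a component of $F$ to the
two indices differ just by the sign with which $h$ acts on $\xi$. An isolated
point contributes $\frac14$ for the trivial bundle. Hence
\[
\mathrm{tr}\,(h\mid I(\xi))=\mathrm{tr}\,(h\mid I(\sO_S))-1.
\]
This is impossible, as the trace of an involution is congruent to the dimension
modulo $2$.
\end{proof}

\subsection{The normalizer}

\begin{proposition}\label{prop:normalizer}
If $b_2(S)\geq 3$, then every $\gamma\in G$ which normalizes $H$ centralizes it.
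\end{proposition}

\begin{proof}
Otherwise $\gamma$ multiplies $u$ by some $\mu\in\FF_p^*$, $\mu\neq 1$. For a
trivial coefficient module $B$ and $i>0$ we have
\[
H^{2i}(H,B)=H^{2i}(H,\ZZ)\otimes B,\qquad
H^{2i-1}(H,B)=\mathrm{Tor}(H^{2i}(H,\ZZ),B).
\]
So $\gamma$ acts on the four pieces in \eqref{eq:filtration} by the scalars
$\mu^3,\mu^2,\mu^2,\mu$. In particular, at most two of its eigenvalues on $M$,
counted with multiplicity, are different from $\mu^2$.

We count again using \eqref{eq:M}. Let $\zeta$ run through the $n$ roots of
$t^n-1$ in $\overline{\FF}_p$; all roots have the same multiplicity, and $1$ is
among them. An orbit of $n$ isolated points contributes the eigenvalues
$\mu^3\zeta$, of which at most $n/2$ are equal to $\mu^2$. An orbit of $n$ curves
contributes the $2n$ eigenvalues $\mu^3\zeta,\mu^2\zeta$, of which at most $n$
are equal to $\mu^2$.

Hence at least half of the eigenvalues differ from $\mu^2$, and $\dim M\leq 4$.
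But $\dim M\geq e(F)=e\geq 5$.
\end{proof}

\subsection{The quaternion group}

\begin{proposition}\label{prop:quaternion}
$G$ does not contain a quaternion group $Q$ of order $8$.
\end{proposition}

\begin{proof}
Assume the contrary, and take for $H$ the centre of $Q$. Let $\gamma\in Q$ have
order $4$. Then $\emptyset\neq S^\gamma\subset F$, so $\gamma$ fixes all isolated
points of $F$ by Proposition \ref{prop:centralizer}. By \eqref{eq:lefschetz},
\[
0=e(F\setminus S^\gamma)=\sum_{R\subset F}e(R\setminus S^\gamma),
\]
the sum being over the curves in $F$.

If $\gamma(R)\neq R$, then $R^2=R\cdot\gamma(R)=0$. The Hodge index theorem gives
$K_S\cdot R>0$, so the term of $R$ is negative. If $\gamma(R)=R$, the term is at
most zero, and it vanishes only if $g(R)\leq 1$ or $R\subset S^\gamma$. Hence all
terms vanish, and every curve $R\subset F$ is $Q$-invariant.

The case $R\subset S^\gamma$ cannot occur. Indeed, $\gamma$ would act on the
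normal bundle of $R$ by the scalar $\pm i$, and its conjugate $\gamma^{-1}$ would
act by the same scalar. So every curve in $F$ has genus at most one, and thus
has negative self-intersection. By \eqref{eq:sign2}, $\tau\leq 0$, with equality
only if $F$ contains no curve.

Now apply \eqref{eq:signiso} to $\gamma$. At an isolated point of $F$ the group
$Q$ acts faithfully on the tangent space, so $\gamma$ has eigenvalues $i,-i$, and
the point contributes $1$. At a fixed point lying on a curve of $F$ one
eigenvalue is $-1$, and the point contributes $0$. Hence $\tau$ is the number of
isolated points of $F$.

It follows that $F$ is empty, contradicting \eqref{eq:lefschetz}.
\end{proof}

\section{Subgroups of rank two}\label{s:rank2}

In this section we assume that $b_2(S)\geq 3$, and that $G$ contains a subgroup
\[
A\cong(\ZZ/p\ZZ)^2.
\]
Let $\sR$ be the set of irreducible curves which are fixed pointwise by some
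nontrivial element of $A$. The inertia group $H_R\subset A$ of $R\in\sR$ acts
faithfully on the normal bundle, so it is one of the $p+1$ subgroups of order
$p$.

The set $S^A$ is finite. At a point of $S^A$ the action is the diagonal one of
$\mu_p\times\mu_p$ on $\CC^2$. Thus exactly two curves of $\sR$ pass through it,
they meet transversally, and their inertia groups generate $A$; for the remaining
$p-1$ subgroups the point is an isolated fixed point. Conversely, two distinct
curves of $\sR$ can only meet in $S^A$.

\subsection{The fixed curves generate the lattice modulo $p$}

For manifolds with $H_1=0$, statements of the following kind are found in
\cite{McC02}.

\begin{lemma}\label{lem:span}
\
\begin{enumerate}
\item[(i)] $S^A\neq\emptyset$, and $H^2_A(S)\to H^2(S)$ is surjective.
\item[(ii)] The curves of $\sR$ span $\Lambda/p\Lambda$. In particular they span
$H^2(S,\QQ)$, and $p_g(S)=0$.
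\item[(iii)] Every $R\in\sR$ meets $S^A$, and is therefore $A$-invariant.
\item[(iv)] There are distinct $R,R'\in\sR$ such that $R\cdot R'$ is prime to
$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation:
\begin{equation}\label{eq:local}
\text{if $c\in H^2_A(S)$ restricts to zero on $S^A$, its image in $\Lambda$ lies
in $p\Lambda$.}
\end{equation}
Indeed, let $\epsilon\in H^*(A,\FF_p)$ be the product of the Chern classes of the
nontrivial characters of $A$; it is not nilpotent. By the localization theorem
(see \cite{AP93}), a power $\epsilon^m$ annihilates the image of $c$ in
$H^2_A(S,\FF_p)$. Then $\epsilon^m\int cc'=0$, so that
\begin{equation}\label{eq:local2}
\textstyle\int cc'\equiv 0 \bmod p\quad\text{ for all } c'\in H^2_A(S).
\end{equation}
By unimodularity, \eqref{eq:local} will follow from \eqref{eq:local2} once (i) is
known.

(i) Since $H^3(A,\ZZ)\cong\ZZ/p\ZZ$, the image of $H^2_A(S)$ in
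$\Lambda/p\Lambda$ has codimension at most one by \eqref{eq:low}. If $S^A$ were
empty, this image would be totally isotropic by \eqref{eq:local2}, forcing
$b_2(S)\leq 2$. So there is a fixed point, and the last map in \eqref{eq:low} is
zero.

(ii) Let $\sR_0\subset\sR$ consist of the curves meeting $S^A$. Each of them is
$A$-invariant, being the component of $S^{H_R}$ through a fixed point of $A$. For
the natural linearization of $\sO_S(R)$, the group $H_R$ acts nontrivially on the
fibres over $R$, while $H_{R'}$ acts trivially on the fibres over any other curve
$R'\in\sR$.

Given an equivariant line bundle $\xi$, we can thus choose integers $a_R$ such
that, for each $R'\in\sR_0$, the group $H_{R'}$ acts trivially on the fibres of
$\xi\otimes\sO_S(-\sum a_RR)$ over $R'$. Then $A$ acts trivially on the fibres
over $S^A$, and \eqref{eq:local} gives
\begin{equation}\label{eq:span}
c_1(\xi)\equiv\sum_{R\in\sR_0}a_RR\quad\bmod p\Lambda .
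\end{equation}
By (i), $\sR_0$ spans $\Lambda/p\Lambda$, hence a sublattice of finite index.

(iii) A curve in $\sR\setminus\sR_0$ would be disjoint from all curves in
$\sR_0$, hence numerically trivial.

(iv) Assume that all these intersection numbers are divisible by $p$. Given
$R\in\sR$, apply \eqref{eq:span} to the trivial bundle, linearized by a character
which is nontrivial on $H_R$. We get a relation modulo $p$ in which $R$ has a
nonzero coefficient. Intersecting it with $R$ shows that $p$ divides $R^2$. So
the intersection form vanishes on $\Lambda/p\Lambda$, which is absurd.
\end{proof}

\subsection{Fixed curves of positive genus}

Put $N=|S^A|$, and $R^\circ=R\setminus S^A$ for $R\in\sR$. The group $A/H_R$ acts
faithfully on $R$, with nonempty fixed set $R\cap S^A$. Setting
$\Sigma=\sum_{R\in\sR}R$, the adjunction formula reads
\begin{equation}\label{eq:adjunction}
(K_S+\Sigma)\cdot R=-e(R^\circ).
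\end{equation}

\begin{proposition}\label{prop:genus}
\
\begin{enumerate}
\item[(i)] Every point with nontrivial stabilizer in $A$ lies on $\Sigma$.
\item[(ii)] We have $N>e$, and every subgroup $H\subset A$ of order $p$ fixes
pointwise a curve of positive genus.
\item[(iii)] We have $p\leq 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $S^A\neq\emptyset$, Proposition \ref{prop:centralizer} (ii) shows that
the isolated points of each $S^H$ lie in $S^A$.

(ii) By the proof of (i) and by \eqref{eq:lefschetz}, we have for each $H$
\[
e-N=\sum_{H_R=H}e(R^\circ).
\]
By Lemma \ref{lem:curve} (i), each term is at most zero, and vanishes precisely
when $R$ is rational. So it suffices to exclude that $N=e$. In that case
\eqref{eq:adjunction} and Lemma \ref{lem:span} (ii) would imply that $K_S+\Sigma$
is numerically trivial. But $K_S\cdot(K_S+\Sigma)\geq K_S^2>0$.

(iii) Let $R\in\sR$ have positive genus, and let $\delta\in A\setminus H_R$. On
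$H^1(R,\FF_p)$ we have $(\delta-1)^2=0$ by Proposition \ref{prop:centralizer}
(i), and $(\delta-1)^{p-2}\neq 0$ by Lemma \ref{lem:curve} (ii).
\end{proof}

\subsection{The normalizer of $A$}

\begin{proposition}\label{prop:self}
The normalizer $C$ of $A$ in $G$ is equal to $A$.
\end{proposition}

\begin{proof}
\emph{Step 1: $C$ preserves each curve of $\sR$, and centralizes $A$.}

Suppose that $\gamma\in C$ maps $R\in\sR$ to $R'\neq R$. As $\gamma$ acts
trivially on $\Pic(S)$, there is a rational function $f$ with divisor $R-R'$.
This divisor is $A$-invariant, so $A$ acts on $f$ through a character $\chi$.

Looking at the order of $f$ along the curves of $\sR$, we see that $\chi$ is
nontrivial on $H_R$ and $H_{R'}$, and trivial on the inertia group of every other
curve. By Proposition \ref{prop:genus} (ii), all $p+1$ subgroups of order $p$
occur as inertia groups. Hence $p=2$, and $R$ is the only curve in $S^{H_R}$. By
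\eqref{eq:sign2}, and since $p_g(S)=0$,
\[
R^2=\tau=2-b_2(S)<0.
\]
This contradicts $R^2=R\cdot R'\geq 0$.

So $C$ preserves each curve. It therefore normalizes each subgroup of order $p$
of $A$, and centralizes it by Proposition \ref{prop:normalizer}.

\smallskip
\emph{Step 2: $C$ is a $p$-group.}

Suppose that $\gamma\in C$ has prime order $\ell\neq p$. Let $H\subset A$ have
order $p$. The action of $\gamma$ on $H^*(S^H,\FF_p)$ is unipotent, hence
trivial. Since $\ell\neq p$, the action on the free module $H^*(S^H)$ is trivial
too. Thus $\gamma$ fixes the isolated points of $S^H$, and
$e((S^H)^\gamma)=e(S^H)=e$. Letting $H$ vary, we see that $\gamma$ fixes $S^A$
pointwise.

The support of $\Sigma$ is the union of the $p+1$ sets $S^H$, any two of which
meet in $S^A$. So $e(\Sigma^\gamma)=(p+1)e-pN$, and
\begin{equation}\label{eq:positive}
e(S^\gamma\setminus\Sigma)=p(N-e)>0.
\end{equation}

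We now exchange the roles of the two primes. By Proposition
\ref{prop:centralizer} (i), applied to $\langle\gamma\rangle$, the $p$-group $A$
acts trivially on $H^0(S^\gamma,\FF_\ell)$. That is, it preserves every component
of $S^\gamma$. Hence the isolated points of $S^\gamma$ lie on $\Sigma$. On a
curve $E\subset S^\gamma$ which is not contained in $\Sigma$ the group $A$ acts
faithfully. If $E$ is rational, it then meets $\Sigma$ in at least two points. In
all cases $e(E\setminus\Sigma)\leq 0$, which contradicts \eqref{eq:positive}.

\smallskip
\emph{Step 3: $C=A$.}

Take $R,R'$ as in Lemma \ref{lem:span} (iv). The $p$-group $C$ permutes the set
$R\cap R'$, whose cardinality is prime to $p$. So it fixes a point $x\in S^A$,
and it preserves the tangent lines of $R$ and $R'$ at $x$. This embeds $C$ into
$(\CC^*)^2$, and $A$ is its $p$-torsion subgroup. Moreover, $C$ fixes $S^A$
pointwise by Proposition \ref{prop:centralizer} (ii).

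If $C\neq A$, there is $\gamma\in C$ of order $p^2$. Put $\delta=\gamma^p\in A$.
By Proposition \ref{prop:genus} (ii) there is a curve $B\in\sR$ of positive genus
with $\delta\notin H_B$. On $H^1(B,\FF_p)$ we have
\[
\delta-1=(\gamma-1)^p=0
\]
by Proposition \ref{prop:centralizer} (i). For $p=3$ this contradicts Lemma
\ref{lem:curve} (ii).

For $p=2$, Lemma \ref{lem:curve} (iii) gives $B/\langle\delta\rangle\cong\PP^1$.
Thus $\delta$ has $2g(B)+2\geq 4$ fixed points on $B$. They lie in $S^A$, so they
are fixed by $\gamma$. But $\gamma$ has order $4$ on $B$, so it induces a
nontrivial involution of $\PP^1$, which has only two fixed points. This is again
a contradiction.
\end{proof}

\section{The possible groups -- Proof of Theorem \ref{thm:groups}}
\label{s:groups}

Let $S$ be a minimal surface of general type, and $G=\Aut_\ZZ(S)$.

If $q(S)\geq 2$, then $|\Aut_\QQ(S)|\leq 2$ by \cite{CLZ13}. If $q(S)=1$, then
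$|\Aut_\QQ(S)|\leq 4$ by \cite{CL18}. So we may assume that $q(S)=0$. If
$b_2(S)\leq 2$, then $p_g(S)=0$ and $K_S^2=10-b_2(S)$. The case $b_2(S)=2$ is that
of the fake quadrics, which we have excluded.

\subsection{The case $b_2(S)\geq 3$}

A finite $p$-group which does not contain $(\ZZ/p\ZZ)^2$ is cyclic or generalized
quaternion, and the latter is ruled out by Proposition \ref{prop:quaternion}. A
subgroup $(\ZZ/p\ZZ)^2$ is self-normalizing by Proposition \ref{prop:self}, hence
is a Sylow subgroup. In view of Proposition \ref{prop:genus} (iii), every Sylow
subgroup of $G$ is therefore either cyclic, or a self-normalizing $(\ZZ/p\ZZ)^2$
with $p\leq 3$.

We use Burnside's theorem: if a Sylow $p$-subgroup is central in its normalizer,
then it has a normal complement.

Suppose first that all Sylow subgroups are cyclic, and let $P\neq 1$ be a Sylow
$p$-subgroup. Its normalizer acts on $P$ through a group of order prime to $p$,
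which acts faithfully on the subgroup of order $p$. By Proposition
\ref{prop:normalizer} this action is trivial. So $G$ has a normal $p$-complement
for every $p$. Then $G$ is nilpotent, and hence cyclic.

Suppose next that $G$ contains $A\cong(\ZZ/p\ZZ)^2$. By Burnside's theorem, $A$
has a normal complement $G'$. Assume that a prime $\ell$ divides $|G'|$. The
number of Sylow $\ell$-subgroups of $G'$ is prime to $p$, so $A$ normalizes one
of them, say $P$. As $P$ is not self-normalizing, it is cyclic. Its subgroup of
order $\ell$ is then centralized by $A$, by Proposition \ref{prop:normalizer}.
This contradicts Proposition \ref{prop:self}. Hence $G=A$.

\subsection{The case $b_2(S)=1$}

Here $S$ is a fake projective plane. By the classification of Prasad--Yeung and
Cartwright--Steger (\cite{PY07}, \cite{CS10}; see also the table in \cite{CK20}),
$\Aut(S)$ is trivial, $\ZZ/3\ZZ$, $(\ZZ/3\ZZ)^2$, or the non-abelian group of
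order $21$. In the last case $H_1(S,\ZZ)\cong(\ZZ/2\ZZ)^r$ with $r\in\{3,4,6\}$.

It remains to see that the subgroup $H$ of order $7$ is not contained in $G$. By
\cite{Keu08}, the minimal resolution of $S/H$ is an elliptic surface over $\PP^1$
with $\chi=1$ and two multiple fibres. So $\pi_1(S/H)$ is cyclic, and
\[
H^1(S,\FF_2)^H=H^1(S/H,\FF_2)
\]
has dimension at most one. Hence $H$ acts nontrivially on
$H_1(S,\ZZ)\cong H^3(S)$. \qed

\section{The quotient surface -- Proof of Theorem \ref{thm:quotient}}
\label{s:quotient}

We use the notation of Section \ref{s:rank2}, with $A=\Aut_\ZZ(S)$. Assertion (i)
is Lemma \ref{lem:span} (ii). The last sentence of the theorem follows from (i)
and Theorem \ref{thm:groups}, since $p_g(S)>0$ implies $b_2(S)\geq 3$.

By Proposition \ref{prop:genus} (i), all stabilizers are generated by
reflections. So $Y$ is smooth. It has $p_g=q=0$ and $b_2(Y)=b_2(S)$, whence
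\[
K_Y^2=K_S^2=:k>0
\]
by Noether's formula. Let $\pi\colon S\to Y$ be the quotient map, and $D$ its
reduced branch divisor. Then $\pi^*D=p\Sigma$ and $K_S=\pi^*K_Y+(p-1)\Sigma$. The
divisor
\[
L=pK_Y+(p-1)D
\]
satisfies $\pi^*L=pK_S$. Hence $L$ is nef, and $L^2=k$. We put $d=-K_Y\cdot L$,
and we shall show that $d=k$.

By \eqref{eq:adjunction} and Proposition \ref{prop:genus} (ii),
\[
0<(K_S+\Sigma)\cdot\Sigma=p\,(K_Y+D)\cdot D
=\frac{p\,(L-K_Y)\cdot(L-pK_Y)}{(p-1)^2}=\frac{p(p+1)}{(p-1)^2}\,(k+d).
\]
So $d>-k$. The Hodge index theorem gives $d^2\geq k^2$, and therefore $d\geq k$.

For the opposite inequality, recall from Lemma \ref{lem:span} (i) that every
$x\in\Lambda$ is the class of an equivariant line bundle. The stabilizers act
trivially on its $p$-th power, so $px=\pi^*y$ for a unique
$y\in H^2(Y)/\Tors$. As $\pi$ has degree $p^2$, the map $x\mapsto y$ preserves
intersection numbers. It is an isomorphism, because both lattices are unimodular
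of the same rank. It sends $K_S$ to $L$, so $L$ is a characteristic vector.

Consequently there is a divisor $E$ on $Y$ such that $2E$ is numerically
equivalent to $K_Y+L$. We compute
\[
\chi(\sO_Y(E))=1+\frac{L^2-K_Y^2}{8}=1,\qquad
(K_Y-E)\cdot L=-\frac{d+k}{2}<0.
\]
Hence $h^2(\sO_Y(E))=0$ and $h^0(\sO_Y(E))>0$. Since $L$ is nef, we obtain
$0\leq 2E\cdot L=k-d$.

Thus $d=k$, and equality in the Hodge index theorem shows that $-K_Y$ is
numerically equivalent to $L$. So $-K_Y$ is nef and big, which proves (ii). In
particular $Y$ is rational, and $(p-1)D$ is linearly equivalent to $-(p+1)K_Y$.
As $\Pic(Y)$ has no torsion, this proves (iii). \qed

\section{Kulikov and Burniat surfaces -- Proof of Theorem \ref{thm:examples}}
\label{s:examples}

\subsection{A criterion for cohomological triviality}

\begin{lemma}\label{lem:criterion}
Let $\pi\colon S\to Y$ be a Galois cover of smooth projective surfaces with group
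$A\cong(\ZZ/p\ZZ)^2$, whose branch divisor has $n$ irreducible components. Assume
that $Y$ is rational, that $p_g(S)=q(S)=0$, and that $b_2(S)=b_2(Y)=:b$. If
\[
|H_1(S,\ZZ)|=p^{\,n-b-2},
\]
then $A\subset\Aut_\ZZ(S)$.
\end{lemma}

\begin{proof}
Let $P\subset\Pic(S)=H^2(S)$ be the subgroup of classes of $A$-invariant
divisors. It contains $\pi^*\Pic(Y)$, and $\pi^*$ is injective because $\Pic(Y)$
is torsion free. We compute the index of $\pi^*\Pic(Y)$ in $P$ and in $\Pic(S)$.

An invariant principal divisor is the divisor of an eigenfunction of $A$, which
is unique up to a constant, and every character of $A$ occurs in $\CC(S)$. This
gives an exact sequence
\[
0\to\mathrm{Hom}(A,\CC^*)\to\Div(S)^A/\pi^*\Prin(Y)\to P\to 0.
\]
The ramification index over each branch curve is $p$, so $\Pic(Y)$ has index
$p^n$ in the middle group. Hence $[P:\pi^*\Pic(Y)]=p^{n-2}$.

The lattice $\pi^*\Pic(Y)$ has rank $b$ and determinant $\pm p^{2b}$, so it has
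index $p^b$ in $H^2(S)/\Tors$. Since $\Tors H^2(S)$ is dual to $H_1(S,\ZZ)$,
\[
[\Pic(S):\pi^*\Pic(Y)]=p^b\,|H_1(S,\ZZ)|=p^{n-2}.
\]
Thus $P=\Pic(S)$, and $A$ acts trivially on $H^2(S)$. It then acts trivially on
$H^3(S)\cong H_1(S,\ZZ)$, the dual of $\Tors H^2(S)$. Finally $H^1(S)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples} (i)}

We recall the construction from \cite{Kul04} and \cite{CC13}. Take a triangle in
$\PP^2$ with vertices $P_0,P_1,P_2$, and through each $P_i$ a further line $L_i$,
such that $L_0,L_1,L_2$ are not concurrent. Let $Y$ be the blow-up of the
vertices, with exceptional curves $E_i$.

A Kulikov surface is the $(\ZZ/3\ZZ)^2$-cover $S\to Y$ with local monodromies
$(1,0)$ along each of the three sides, $(i,1)$ along $L_i$, and $(i+2,1)$ along
$E_i$. It is a smooth minimal surface of general type with
\[
p_g(S)=q(S)=0,\qquad K_S^2=6,\qquad H_1(S,\ZZ)\cong(\ZZ/3\ZZ)^3;
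\]
the first homology group is determined in \cite{CC13}.

Here $n=9$ and $b_2(S)=b_2(Y)=4$, so $n-b-2=3$. By Lemma \ref{lem:criterion},
$\Aut_\ZZ(S)$ contains $(\ZZ/3\ZZ)^2$. By Theorem \ref{thm:groups} the two groups
are equal. \qed

\subsection{Proof of Theorem \ref{thm:examples} (ii)}

Now take a triangle and two further lines through each vertex. Assume that there
are exactly $m\leq 3$ other points at which three of these lines meet, and let
$Y$ be the blow-up of these $m$ points and of the vertices.

The Burniat surface $S$ is a $(\ZZ/2\ZZ)^2$-cover of $Y$, branched over the
strict transforms of the nine lines and over the three exceptional curves above
the vertices. It is a smooth minimal surface of general type with
\[
p_g(S)=q(S)=0,\qquad K_S^2=6-m,\qquad H_1(S,\ZZ)\cong(\ZZ/2\ZZ)^{6-m},
\]
see \cite{BC11}.

Here $n=12$ and $b_2(S)=b_2(Y)=4+m$, so $n-b-2=6-m$. We conclude as before from
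Lemma \ref{lem:criterion} and Theorem \ref{thm:groups}. \qed

\end{document}
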